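\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Record distances and the nonlinear Dvoretzky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naor and Tao proved that for every $D>2$, every $n$-point metric space has a subset of size at least $n^{\theta(D)}$ that embeds with distortion $D$ into an ultrametric, for an explicit $\theta(D)>0$. We give a one-page proof with the same exponent. In place of their iterated fragmentation, we define the subset in a single step, from one random ordering of the points and one random number. Its size is read off from the identity $\prod_{j=2}^n(1-1/j)=1/n$.

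We also give a short proof of their result that $\theta(D)$ is the best exponent that scale-oblivious radii can certify.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{ultrametric} is a metric $\rho$ for which $\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ holds for all points $x,y,z$. We say that a metric space $(S,d)$ \emph{embeds with distortion $D$ into an ultrametric} if some ultrametric $\rho$ on $S$ satisfies $d\le\rho\le Dd$. When $S$ is finite this yields an embedding into Hilbert space with the same distortion~\cite{VT79}.

Dvoretzky's theorem~\cite{Dvo61} finds large, nearly Euclidean subspaces in every normed space of high dimension. Bourgain, Figiel and Milman~\cite{BFM86} initiated the study of its metric counterpart. They showed that for each $D>1$, an $n$-point metric space must contain at least $a(D)\log n$ points that embed into Hilbert space with distortion $D$, where $a(D)>0$. Bartal, Linial, Mendel and Naor~\cite{BLMN05} proved that the logarithm is the correct order when $1<D<2$, and that it can be replaced by a power of $n$ when $D>2$. The best exponent known to us is due to Naor and Tao.

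\begin{theorem}[{\cite[Theorem~1.2]{NT12}}]\label{thm:main}
Let $D>2$, and let $\theta=\theta(D)\in(0,1)$ be determined by
\begin{equation}\label{eq:theta}
\frac2D=(1-\theta)\theta^{\frac{\theta}{1-\theta}}.
\end{equation}
Then every $n$-point metric space contains at least $n^{\theta}$ points that embed with distortion $D$ into an ultrametric.
\end{theorem}

The right hand side of~\eqref{eq:theta} has logarithmic derivative $(\log\theta)/(1-\theta)^2<0$ and decreases from $1$ to $0$ on $(0,1)$, so $\theta(D)$ is well defined. One has $\theta(D)\ge 1-2e/D$. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The whole proof is in Section~\ref{sec:selection}, and it uses no outside result other than Jensen's inequality.

\subsection{Earlier proofs and their limitations}\label{sec:earlier}

Two short routes to ultrametric subsets of polynomial size are known when $D$ is large. The first is the method of Ramsey partitions of Mendel and Naor~\cite{MN07}. It builds on the random partitions of~\cite{CKR04,FRT04}, in which a point is assigned to the earliest point of a ball around it, and it makes new random choices at each scale. Blelloch, Gu and Sun~\cite[Section~5]{BGS17} showed that one random ordering, shared by all scales as in~\cite{FRT04}, already gives Ramsey partitions. However, no Ramsey partition can give Theorem~\ref{thm:main} for $D<3$; see~\cite[Section~1.1]{NT12}.

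The second route is deterministic ball growing. For integers $t\ge2$ it produces $n^{1-1/t}$ points with distortion $8t$ (Bartal~\cite{Bar21}) or $8t-2$ (Abraham, Chechik, Elkin, Filtser and Neiman~\cite{ACEFN}). Mendel~\cite{Men26} recently used it to give a short proof of the ultrametric skeleton theorem. These bounds say nothing for $D$ near $2$, and for large $D$ they fall short of the constant $2e$.

As far as we know, the only earlier proof of Theorem~\ref{thm:main} in full is that of~\cite{NT12}; see~\cite{BN26} for a recent exposition. It starts with a weighted fragmentation lemma for one pair of radii. That lemma is applied inductively, scale after scale, the weights being the tails of an infinite product of ratios of volumes of balls. The radii are then randomized, and the expected logarithm of the product is evaluated by a summation by parts over the jumps of the volume function.

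\subsection{The selection rule and admissible exponents}\label{sec:rule}

Our construction is as follows. Let the points of $X$ arrive one at a time, in random order. Each $x\in X$ watches its distance to the nearest point that has arrived so far. The successive values of this distance are the \emph{record distances} of $x$. Given a set $F\subseteq(0,\infty)$ of forbidden distances, we keep the points that have no record distance in $F$.

Two separate facts prove the theorem. First, if $F$ is a union of suitably spaced intervals, then the points that we keep are close to an ultrametric, whatever the order (Lemma~\ref{lem:distortion}). Second, if $F$ is any random set that contains each given number with probability at most $\sigma$, then each point is kept with probability at least $n^{-\sigma}$ (Lemma~\ref{lem:record}). The reason is that the $j$th closest point to $x$ sets a record with probability $1/j$, independently over $j$ and regardless of the metric. Since we count point by point and not scale by scale, the fragmentation lemma, the induction, the weights, the infinite product and the summation by parts all disappear.

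The ingredients have the following sources. The test that a point must pass at a given scale, the choice of radii, and the use of Jensen's inequality come from~\cite{NT12}, which in turn refines the telescoping argument of~\cite{MN07}. The independence of records is classical~\cite{Ren62}, and the points that set records for $x$ form Cohen's least-element list~\cite{Coh97}. The closest precedent for our use of them is~\cite[Lemma~5.2]{BGS17}, where independent events of probability at most $1/j$ serve to analyze Ramsey partitions. When $F$ is an interval $(0,r]$, our rule is the familiar random-order proof of Tur\'an's theorem~\cite{AS}. What we add is the observation that with a single order, all the tests of~\cite{NT12} merge into one condition on record distances, and that this costs nothing in the exponent.

Naor and Tao derive Theorem~\ref{thm:main} from two statements about general random radii. We do not need these, but they also have short proofs, which we give in Section~\ref{sec:admissible}.

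\begin{definition}[Admissible exponent~\cite{NT12}]\label{def:admissible}
A number $\sigma>0$ is \emph{admissible} for $D>2$ if there are random radii $1=r_0\ge r_1\ge\cdots>0$, tending to $0$, such that
\begin{equation}\label{eq:admissible}
\sum_{k=1}^\infty\Pr\Big[r_k<t\le r_k+\frac{2r_{k-1}}{D}\Big]\le\sigma\qquad\text{for all }t>0.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorems~1.4 and~1.5]{NT12}}]\label{thm:admissible}
Let $D>2$.
\begin{enumerate}
\item If $\sigma$ is admissible for $D$, then every $n$-point metric space contains at least $n^{1-\sigma}$ points that embed with distortion $D$ into an ultrametric.
\item The least admissible exponent for $D$ is $1-\theta(D)$.
\end{enumerate}
\end{theorem}

\section{Randomized selection}\label{sec:selection}

Let $(X,d)$ be an $n$-point metric space, equipped with a linear order. Write $c(x,R)$ for the first point of the ball $B(x,R)=\{y\in X: d(x,y)\le R\}$. For $F\subseteq(0,\infty)$ define
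\[
S(F)=\big\{x\in X:\ d(x,c(x,R))\notin F\ \text{ for all }R\ge0\big\}.
\]
The first lemma holds for every order.

\begin{lemma}[Distortion lemma]\label{lem:distortion}
Fix $D>2$. Let $(r_k)_{k\in\Z}$ be a nonincreasing sequence of positive numbers with infimum $0$ and supremum $\infty$, and put
\begin{equation}\label{eq:F}
R_k=r_k+\frac{2r_{k-1}}{D},\qquad F=\bigcup_{k\in\Z}(r_k,R_k].
\end{equation}
Then $S(F)$ embeds with distortion $D$ into an ultrametric.
\end{lemma}

\begin{proof}
Write $c_k(x)=c(x,R_k)$. If $x\in S(F)$, then $d(x,c_k(x))$ is at most $R_k$ and is not in $F$, so it is at most $r_k$. Hence for $x,y\in S(F)$ and $k\in\Z$,
\begin{equation}\label{eq:implications}
d(x,y)\le\frac{2r_{k-1}}{D}\quad\Longrightarrow\quad c_k(x)=c_k(y)\quad\Longrightarrow\quad d(x,y)\le2r_k.
\end{equation}
The second implication is the triangle inequality. For the first, the hypothesis places both $c_k(x)$ and $c_k(y)$ in both $B(x,R_k)$ and $B(y,R_k)$, so neither can precede the other.

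For distinct $x,y\in S(F)$, it follows from~\eqref{eq:implications} that there is a least $k=k(x,y)$ with $c_k(x)\ne c_k(y)$. Set $\rho(x,y)=2r_{k-1}$, and $\rho(x,x)=0$. Since $k(x,y)\ge\min\{k(x,z),k(z,y)\}$, this is an ultrametric. The second implication at index $k-1$ gives $d(x,y)\le\rho(x,y)$, and the first at index $k$ gives $\rho(x,y)<Dd(x,y)$.
\end{proof}

The second lemma makes no assumption on the shape of $F$.

\begin{lemma}[Record lemma]\label{lem:record}
Let the order on $X$ be uniformly random. Let $F\subseteq(0,\infty)$ be a random set, independent of the order, with $\Pr[d(x,y)\in F]\le\sigma$ for all $x,y\in X$. Then $\Pr[x\in S(F)]\ge n^{-\sigma}$ for every $x\in X$, and so $\E|S(F)|\ge n^{1-\sigma}$.
\end{lemma}

\begin{proof}
Fix an enumeration $x=x_1,x_2,\ldots,x_n$ of $X$ along which $t_j=d(x,x_j)$ is nondecreasing. Generate the random order by inserting $x_1,x_2,\ldots$ in turn, putting $x_j$ into one of the $j$ available positions uniformly and independently. Let $A_j$ be the event that $x_j$ is put in front, that is, that it precedes all of $x_1,\ldots,x_{j-1}$. The events $A_2,\ldots,A_n$ are independent, and $\Pr[A_j]=1/j$.

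A ball centered at $x$ has the form $\{x_1,\ldots,x_m\}$, so its first point is either $x$ or some $x_j$ for which $A_j$ occurs. Thus $x\in S(F)$ provided that $A_j$ fails for each $j$ with $t_j\in F$. Conditioning on $F$, and then applying Jensen's inequality to the exponential function, we get
\[
\Pr[x\in S(F)]\ge\E\prod_{j=2}^n\Big(1-\frac1j\Big)^{\mathbf 1_F(t_j)}
\ge\prod_{j=2}^n\Big(1-\frac1j\Big)^{\Pr[t_j\in F]}
\ge\prod_{j=2}^n\Big(1-\frac1j\Big)^{\sigma}=n^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=\theta^{1/(1-\theta)}\in(0,1)$, so that~\eqref{eq:theta} reads $2/D=q^\theta-q$. Order $X$ uniformly at random, let $U$ be independent of the order and uniform on $[0,1]$, and take $r_k=q^{k-U}$ in~\eqref{eq:F}. Then $R_k=q^\theta r_{k-1}=q^{k-1+\theta-U}$. So a number $t>0$ lies in $F$ exactly when the fractional part of $U+\log_qt$ is at least $\theta$, and this has probability $1-\theta$. By Lemma~\ref{lem:record}, some outcome has $|S(F)|\ge n^\theta$. By Lemma~\ref{lem:distortion}, this set embeds with distortion $D$ into an ultrametric.
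\end{proof}

\begin{remark}
The construction is online. The point $c(x,R)$ never comes after $x$, so whether $x$ is kept depends only on $U$ and on its distances to earlier points. When points arrive in random order, each can therefore be accepted or rejected on arrival, with no knowledge of $n$ or of the diameter. Lemma~\ref{lem:record}, applied conditionally on the set of the first $m$ arrivals, shows that for every $m\le n$ at least $m^\theta$ of them are accepted in expectation.
\end{remark}

\section{Proof of Theorem~\ref{thm:admissible}}\label{sec:admissible}

For (1), rescale $X$ to have diameter at most $1$. Take radii satisfying~\eqref{eq:admissible}, independent of the order, and extend them by $r_k=2^{-k}$ for $k<0$. The intervals in~\eqref{eq:F} with $k\le0$ lie in $(1,\infty)$, so the union bound gives $\Pr[t\in F]\le\sigma$ for $t\in(0,1]$. Now apply Lemmas~\ref{lem:distortion} and~\ref{lem:record}.

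For (2), let $\theta$, $q$ and $r_k=q^{k-U}$ be as in the proof of Theorem~\ref{thm:main}. The intervals $(r_k,R_k]$ are disjoint, so their probabilities of containing a given $t>0$ add up to $1-\theta$. Since $r_1\le1\le r_0$, we may lower $r_0$ to $1$, which only shrinks $(r_1,R_1]$. Hence $1-\theta$ is admissible, and it is attained by the same radii as in~\cite{NT12}.

Conversely, suppose that $(r_k)_{k\ge0}$ satisfies~\eqref{eq:admissible}. Put $R_k=r_k+2r_{k-1}/D$ and $F=\bigcup_{k\ge1}(r_k,R_k]$. We bound the part of $(0,1]$ that $F$ misses, in the measure $d\lambda=dt/t$.\footnote{The lower bound in~\cite{NT12} uses $p$th moments and a limit $p\to0$. The arXiv source of that paper also contains, after the end of the document, an unfinished logarithmic version of the argument, including an inequality equivalent to~\eqref{eq:amgm}.} Since $q^{1-\theta}=\theta$ and $(1-\theta)q/\theta=2/D$, the weighted AM--GM inequality gives
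\begin{equation}\label{eq:amgm}
R_k=\frac{\theta r_k+(1-\theta)qr_{k-1}}{\theta}\ge\frac{r_k^\theta(qr_{k-1})^{1-\theta}}{\theta}=r_k^\theta r_{k-1}^{1-\theta}.
\end{equation}
Also $R_k\ge2r_{k-1}/D$. The set $(r_k,r_{k-1}]\setminus F$ lies in the possibly empty interval $(R_k,r_{k-1}]$, so
\[
\lambda\big((r_k,r_{k-1}]\setminus F\big)\le\min\Big\{\theta\log\frac{r_{k-1}}{r_k},\ \log\frac D2\Big\}.
\]
Fix $\e\in(0,1)$, and let $m$ be the least index with $r_m\le\e$. Using the first bound for $k<m$ and the second for $k=m$, we obtain
\[
\lambda\big((\e,1]\setminus F\big)\le\theta\log\frac1{r_{m-1}}+\log\frac D2\le\theta\log\frac1\e+\log\frac D2.
\]
By~\eqref{eq:admissible} and Fubini's theorem, the left hand side has expectation at least $(1-\sigma)\log(1/\e)$. Letting $\e\to0$ gives $\sigma\ge1-\theta$. \qed

\end{document}
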